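\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Transience implies ballisticity for one-dimensional random walks
in arbitrarily slowly mixing dynamic environments with independent sites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study uniformly elliptic nearest-neighbour random walks on $\Z$ in
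dynamic random environments that are i.i.d.\ in space and mixing in time,
in the sense of ergodic theory. We assume no rate of mixing, Markov
property, reversibility or weakness of the disorder. We prove that the walk
is either recurrent with zero speed or has a non-zero speed. In the second
case its regeneration times have moments of all orders, and it satisfies an
invariance principle with deterministic centring, both annealed and quenched
in probability. Thus the anomalous transient regimes of Solomon and of
Kesten, Kozlov and Spitzer disappear as soon as the environment mixes,
however slowly.

\vspace{0.4cm}
\noindent{\it MSC} 2020. Primary 60K37; Secondary 60F17, 82C41.
\end{abstract}

\section{Introduction}\label{s:intro}

A random walk in a static i.i.d.\ environment on $\Z$ can be transient and
still have zero speed \cite{Sol}, and it can have positive speed and
non-Gaussian fluctuations \cite{KKS}. Both effects are caused by traps of
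logarithmic size. A central question about random walks in dynamic random
environments (RWDRE) is how fast the environment has to mix in order to
remove them.

Orenshtein and dos Santos \cite{OdS} showed that stationarity, spatial
ergodicity and ellipticity suffice for a one-dimensional nearest-neighbour
RWDRE to be transient to the right, transient to the left or recurrent.
Their main class of examples has independent positive-recurrent Markov chains
at the sites, and these may mix arbitrarily slowly. Their trichotomy gives no
information on speed or fluctuations.

The limit theorems available for such environments use quantitative mixing.
Invariance principles were proved in \cite{BMP}, \cite{BZ}, \cite{DL} for
exponentially mixing chains, and in \cite{RV} under a uniform polynomial
coupling condition. Without uniformity, \cite{BHT} gives a law of large
numbers when space-time boxes decouple with a polynomial exponent larger than
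$8$, and \cite{ABBT} gives Gaussian fluctuations for renewal chains with
sufficiently fast polynomial decay. The law of large numbers of \cite{ABHS}
relies on decoupling in space instead, but takes ballisticity as a hypothesis.

Here we show that, when the sites are independent and the rates are uniformly
elliptic, no quantitative assumption is needed. If a single site is mixing,
then transience alone implies non-zero speed and a Brownian scaling limit.
This is a counterpart for RWDRE of the statement that directional transience
implies ballisticity for static i.i.d.\ environments in dimension $d\ge2$, a
long-standing conjecture of which a proof was recently given in \cite{OAI}.
We do not use that work. Viewed as planar fields, our environments have
arbitrarily long correlations along every vertical line.

Section~\ref{s:results} contains the assumptions and the theorems, and
Section~\ref{s:examples} explains their scope and outlines the method.
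Section~\ref{s:graph} sets up the graphical construction. Ballisticity is
proved in Section~\ref{s:ballistic} and the invariance principle in
Section~\ref{s:clt}.

\section{Model, assumptions and results}\label{s:results}

The environment is a random family
$\omega=(\omega^+_t(x),\omega^-_t(x))_{x\in\Z,\,t\in\R}$ of non-negative
rates, right-continuous and locally integrable in $t$. We call
$\omega(x)=(\omega^\pm_t(x))_{t\in\R}$ the \emph{column} at $x$, and write
$\theta_s$ for the shift of time by $s$. Given $\omega$, the walk
$X=(X_t)_{t\ge0}$ starts at $0$ and, at time $t$, jumps from $x$ to $x\pm1$
at rate $\omega^\pm_t(x)$. Its quenched law is $P^\omega$, and the joint, or
annealed, law of $\omega$ and $X$ is $\P$. The expectations are $E^\omega$
and $\E$. We put $H_y:=\inf\{t\ge0\colon X_t=y\}$.

Our assumptions are the following.

\medskip
\textbf{(IS):} The columns are i.i.d., and their law is invariant under every
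$\theta_s$.

\medskip
\textbf{(UE):} There is $\kappa\in(0,1)$ such that
$\kappa\le\omega^\pm_t(x)\le\kappa^{-1}$ for all $x$ and $t$.

\medskip
\textbf{(MX):} For all bounded measurable $f$ and $g$,
\[
\lim_{s\to\infty}\Cov\big(f(\omega(0)),\,g(\theta_s\omega(0))\big)=0 .
\]

The main result identifies the three cases of \cite{OdS} with the three
possible signs of the speed.

\begin{theorem}\label{t:main}
Assume (IS), (UE) and (MX). There is a constant $v\in\R$ such that
$X_t/t\to v$ $\P$-a.s., and exactly one of the following holds:
\begin{enumerate}
\item $X_t\to+\infty$ a.s.\ and $v>0$;
\item $X_t\to-\infty$ a.s.\ and $v<0$;
\item $\limsup_{t\to\infty}X_t=\infty=-\liminf_{t\to\infty}X_t$ a.s.\ and $v=0$.
\end{enumerate}
In cases 1 and 2, for all $\varepsilon,A>0$,
\begin{equation}\label{e:dev}
\P\big(|X_t-vt|>\varepsilon t\big)=O(t^{-A})\qquad\text{as }t\to\infty .
\end{equation}
\end{theorem}

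Transience also determines the fluctuations. Let
$X^{(n)}_t:=n^{-1/2}(X_{nt}-vnt)$, and let $\beta$ be a standard Brownian
motion.

\begin{theorem}\label{t:clt}
In cases 1 and 2 of Theorem~\ref{t:main} there is $\Sigma\in(0,\infty)$ such
that, for every bounded continuous function $F$ on the Skorokhod space
$D([0,\infty),\R)$,
\[
E^\omega\big[F(X^{(n)})\big]\longrightarrow E\big[F(\Sigma\beta)\big]
\qquad\text{in probability as }n\to\infty .
\]
In particular, $X^{(n)}$ converges in law to $\Sigma\beta$ under $\P$.
\end{theorem}

Part of the proof makes no use of mixing, and gives the following.

\begin{proposition}\label{p:nomix}
Under (IS) alone, $X_t/t$ converges a.s.\ to a finite constant. If also (UE)
holds and $\P(X_t\to+\infty)>0$, then $\P(H_{-n}<\infty)=O(n^{-A})$ for every
$A$, and there is $c>0$ such that a.s.\ $X_t\ge t^c$ for all large $t$.
\end{proposition}

\section{Examples and discussion}\label{s:examples}

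\begin{example}\label{ex:markov}
Let $(\eta_t(x))_{t\in\R}$, $x\in\Z$, be independent stationary copies of an
irreducible positive-recurrent Markov chain on a countable set, and let
$\omega^\pm_t(x)=\alpha^\pm(\eta_t(x))$ for positive functions $\alpha^\pm$.
This is the class of \cite[Section 3]{OdS}. Convergence of the chain to
equilibrium gives (MX). Theorems~\ref{t:main} and~\ref{t:clt} therefore hold
for every uniformly elliptic member of the class, with no condition on return
times beyond positive recurrence.
\end{example}

The Markov property is irrelevant. For instance, $\eta_\cdot(x)$ may be a
continuous stationary Gaussian process whose covariance tends to zero at any
rate, with $\alpha^\pm$ continuous and bounded away from $0$ and $\infty$.

None of the three assumptions can simply be dropped. Static i.i.d.\
environments show this for (MX) \cite{Sol}, \cite{KKS}. In that setting, even
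when the annealed limit is Gaussian, the quenched limit theorem needs a random
centring \cite{Gol}. If independence in space and mixing in time are replaced
by ergodicity, the law of large numbers itself can fail
\cite[Section 9]{BHT}. For (UE) there is a counterexample within
Example~\ref{ex:markov}.

\begin{example}
Let the chain jump from $0$ to $k\ge1$ at rate $k^{-3}$ and back at rate
$k^{-1}$, so that the stationary weight of $k$ is proportional to $k^{-2}$.
Take $\alpha^+(k)=2\alpha^-(k)=1/(k+1)$. The jump chain of $X$ is a biased
simple random walk, so $X_t\to\infty$. A site in state $k$ needs a mean time
of at least $k/2$ to produce a jump to the right, and this has infinite
stationary average. Hence $v=0$ by \eqref{e:super} below.
\end{example}

The bound \eqref{e:dev} cannot be improved to a stretched exponential one.
Suppose that a column takes the values $(2,1)$ and $(1,2)$, and keeps each of
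them throughout $[0,t]$ with probability at least $\epsilon(t)$. With
probability at least $\epsilon(t)^{C\log t}$, the origin then lies in a trap of
logarithmic width which holds the walk up to time $t$. Assumption (MX) allows
$\epsilon$ to tend to zero as slowly as we wish.

Some questions remain open. We do not know whether (MX) can be weakened to
ergodicity of the whole field in time. We prove nothing about fluctuations in
the recurrent case. The proofs use independence in space, so they do not apply
to conservative environments such as the exclusion process, for which see
\cite{HKT}, \cite{CKR}.

The proof of Theorem~\ref{t:main} has three steps. First, transience and
ellipticity give a polynomial tail, with some small exponent, for the time
needed to cross an interval to the right. Second, since paths cannot pass each
other, crossings to the left are separated by superpolynomial times. Together
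these two facts control backtracking. Third, we release a large population of
walks at well separated times. An obstacle that stops most of them is unlikely
by (MX), and by (UE) a fixed fraction can be forced past it. To stop all of
them up to time $t$ therefore takes of order $\log t$ obstacles, at a total
probability of $o(1)^{\log t}$. This is why no rate is needed.

Several ingredients are borrowed. The graphical construction is that of
\cite{OdS}, and space-time crossings by ordered paths were used for RWDRE in
\cite{BHT}, \cite{BHKT}. The regeneration structure follows \cite{KKS},
\cite{SZ}. The variance bound along separated times is the one behind the
Blum--Hanson theorem \cite{BH}. The use of two walks in the same environment
to obtain a quenched limit follows \cite{BS}.

\section{Graphical construction}\label{s:graph}

Assume (IS) from now on. Given $\omega$, place right and left arrows at each
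site $x$ according to independent Poisson processes with intensities
$\omega^\pm_t(x)\,dt$. We keep the symbols $P^\omega$ and $\P$. Let $\xi_x$
consist of $\omega(x)$ and the arrows at $x$. The $\xi_x$ are i.i.d.\ and
stationary in time. Put
\[
\cG_y:=\sigma(\xi_x\colon x<y).
\]

The \emph{path} $(X^{x,s}_t)_{t\ge s}$ starts from $x$ at time $s$ and follows
every arrow it meets after time $s$. We take $X=X^{0,0}$. In a bounded time
window, a.s.\ infinitely many sites on both sides carry no arrow, so no path
explodes. Almost surely no two arrows occur at the same time. Consequently,
two paths that are weakly ordered at some time remain so afterwards.

For $y\ge0$, the time $H_y$ and the trajectory of $X$ up to $H_y$ are
$\cG_y$-measurable. Independence and mixing will be used through the next
lemma.

\begin{lemma}\label{l:fresh}
\begin{enumerate}
\item[(a)] Let $T$ be a $\cG_y$-measurable time. On $\{T<\infty\}$, the
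conditional law of $(\theta_T\xi_{y+x})_{x\ge0}$ given $\cG_y$ is the law of
$(\xi_x)_{x\ge0}$.
\item[(b)] Under (MX), $\Cov(f(\xi),g(\theta_s\xi))\to0$ as $|s|\to\infty$
for all square-integrable $f,g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The family $(\xi_x)_{x\ge y}$ is stationary in time and independent of $\cG_y$,
which gives (a). By independence, (b) holds for finite products of bounded
functions of single columns, and hence by density for all functions of
$\omega$. Next let $f,g$ be bounded functions of $\omega$ and of the arrows in
a bounded time window. For large $|s|$, the variables $f(\xi)$ and
$g(\theta_s\xi)$ are independent given $\omega$, so they may be replaced by
their quenched means. Such functions are dense in $L^2$.
\end{proof}

Let $I\subset\Z$ be a finite interval. A \emph{right crossing} of $I$ is a
piece of a path that starts at $\min I$ at some time $s$ and ends, at some time
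$t$, by leaving $I$ for the first time, at $\max I+1$. It is \emph{in progress}
at the times of $[s,t)$, and it lies \emph{within} any time interval containing
$[s,t]$. \emph{Left crossings} are defined symmetrically. Crossings of $I$
depend only on $(\xi_x)_{x\in I}$.

\begin{lemma}\label{l:cross}
\begin{enumerate}
\item[(a)] If some path stays in $I$ throughout $[s,t]$, then no crossing of
$I$ lies within $[s,t]$.
\item[(b)] A right and a left crossing of $I$ are never in progress at the same
time.
\item[(c)] A piece of a path going from a site $\le\min I$ to a site $>\max I$
contains a right crossing of $I$, and symmetrically for left crossings.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), a right crossing would start weakly to the left of the given path and
end strictly to its right; left crossings are symmetric. In (b), the right
crossing would be weakly to the left of the other at the later of the two
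starting times, and strictly to its right at the earlier of the two end times.
For (c), stop the piece at its first visit to $\max I+1$ and start it at its
last previous arrival at $\min I$, the initial time counting as an arrival.
\end{proof}

Let $I_n:=\{0,\dots,n-1\}$. Let $R_n(y,s)\in(0,\infty]$ be the smallest $t$
such that a right crossing of $y+I_n$ lies within $[s,s+t]$, and write
$R_n:=R_n(0,0)$. Define $L_n$ in the same way with left crossings. By
Lemma~\ref{l:cross},
\begin{equation}\label{e:RH}
R_n\le H_n,\qquad\text{with equality if }H_{-1}=\infty .
\end{equation}
Let $Y$ be the walk started from $0$ at time $0$ which ignores the left arrows
at $0$. Then $R_n$ is the hitting time of $n$ by $Y$. Indeed, $Y$ stays weakly
to the right of any right crossing of $I_n$ started at a time $\ge0$, and its
final passage from $0$ to $n$ is such a crossing.

Fix $m$, and put $T_0:=0$ and $T_{i+1}:=T_i+R_m(im,T_i)$. Then $R_{km}\ge T_k$
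by Lemma~\ref{l:cross}(c). By Lemma~\ref{l:fresh}(a), the increments of $(T_i)$
are independent copies of $R_m$, up to the first infinite one. The strong law of
large numbers gives, a.s.,
\begin{equation}\label{e:super}
\liminf_{n\to\infty}\frac{H_n}{n}\ \ge\ \liminf_{n\to\infty}\frac{R_n}{n}
\ \ge\ \mu_+:=\sup_{m\ge1}\frac{\E R_m}{m}\in(0,\infty].
\end{equation}
If $\mu_+=\infty$, it follows that $\limsup_t X_t/t\le0$. If $\mu_+<\infty$,
then \eqref{e:super} and $\E R_n\le\mu_+n$ show that $R_n/n\to\mu_+$ in $L^1$.

\section{Proof of Theorem~\ref{t:main} and Proposition~\ref{p:nomix}}
\label{s:ballistic}

For $y\ge0$ let
\[
D_y:=\{H_y<\infty\text{ and }X_t\ge y\text{ for all }t\ge H_y\},
\qquad p:=\P(D_0).
\]
We call $y$ a \emph{cut level} if $D_y$ occurs. Let $K(y)$ be the smallest cut
level $\ge y$, and set $K_1:=K(1)$, $K_{i+1}:=K(K_i+1)$ and $\tau_i:=H_{K_i}$.
When $p>0$ we write $\Q:=\P(\,\cdot\mid D_0)$.

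If $X$ is bounded below, then it is at its minimum $x$ at some rational time
$s$, and $X^{x,s}$ never goes below $x$. By translation invariance,
\begin{equation}\label{e:p}
\P\big(\inf\nolimits_t X_t>-\infty\big)>0\quad\Longrightarrow\quad p>0 .
\end{equation}

Let $\delta_n$ be the probability that no right crossing of $I_n$ is in
progress at time $0$. The proof is organised around the following condition.

\medskip
\textbf{(C):} $\delta_n\to0$, and there are $C,\sigma>0$ such that
\begin{equation}\label{e:poly}
\P(R_n>t)\le Cn\,t^{-\sigma}\qquad\text{for all }n\ge1,\ t>0 .
\end{equation}

We need three lemmas, proved in Sections~\ref{ss:C}--\ref{ss:pop}. The first
says when (C) holds.

\begin{lemma}\label{l:C}
Condition (C) holds if $\mu_+<\infty$. It also holds if (UE) is satisfied and
$p>0$.
\end{lemma}

The second turns (C) into a regeneration structure with good spatial tails.

\begin{lemma}\label{l:regen}
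Assume (C). Then $p>0$, $\P(H_{-n}<\infty)=O(n^{-A})$ for every $A$, and for
every $r\ge1$ there is a constant $C_r$ such that
\begin{equation}\label{e:Kmom}
\E\big[(K(y)-y)^r\mid\cG_y\big]\le C_r\qquad\text{for all }y\ge0 .
\end{equation}
In particular $X_t\to\infty$ a.s. The pairs
$(K_{i+1}-K_i,\tau_{i+1}-\tau_i)$, $i\ge1$, are i.i.d., with the law of
$(K_1,\tau_1)$ under $\Q$.
\end{lemma}

The third, and the only one that uses mixing, excludes long-lived traps.

\begin{lemma}\label{l:pop}
Assume (UE), (MX) and $p>0$. There is $c>0$ such that
$\P(R_{\lfloor t^c\rfloor}>t)=O(t^{-A})$ for every $A$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:nomix}]
Suppose that (C) holds. For $i\ge1$,
\begin{equation}\label{e:sandwich}
X_t<K_i\ \text{ if }t<\tau_i,\qquad X_t\ge K_i\ \text{ if }t\ge\tau_i .
\end{equation}
Lemma~\ref{l:regen} and the strong law of large numbers therefore give
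\begin{equation}\label{e:v}
\lim_{t\to\infty}\frac{X_t}{t}=v:=\frac{E_\Q K_1}{E_\Q\tau_1}\in[0,\infty)
\qquad\text{a.s.}
\end{equation}
The mirror image of (C) is treated in the same way. If neither holds, then
$\mu_+$ and its mirror image are infinite by Lemma~\ref{l:C}, and
$X_t/t\to0$ by \eqref{e:super}.

Now assume (UE) and $\P(X_t\to\infty)>0$. Then $p>0$ by \eqref{e:p}, so (C)
holds and Lemma~\ref{l:regen} bounds $\P(H_{-n}<\infty)$. If $K_1\le n$,
$H_{-n}=\infty$ and $\tau_1>t$, then $X$ stays in $\{-n,\dots,n-1\}$
throughout $[0,t]$. By Lemma~\ref{l:cross}(a),
\begin{equation}\label{e:tau}
\P(\tau_1>t)\le\P(K_1>n)+\P(H_{-n}<\infty)+\P(R_{2n}>t).
\end{equation}
Taking $n=\lceil t^{\sigma/2}\rceil$ and using $\Q\le\P/p$, we get
$\Q(\tau_1>t)=O(t^{-\sigma/2})$. By the Borel--Cantelli lemma,
$\tau_{i+1}-\tau_i\le i^{4/\sigma}$ for all large $i$. Since $X_t\ge i$ for
$t\ge\tau_i$, the last assertion follows.
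\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $p>0$. Lemmas~\ref{l:C}--\ref{l:pop} and \eqref{e:tau} with
$n=\lfloor t^c/2\rfloor$ show that
\begin{equation}\label{e:moments}
K_1\text{ and }\tau_1\text{ have moments of all orders under }\P
\text{ and under }\Q .
\end{equation}
Hence $v>0$ in \eqref{e:v}, and we are in case 1. By Rosenthal's inequality,
the probability that $K_i/i$ or $\tau_i/i$ differs from its limit by more than
a fixed amount is $O(i^{-A})$ for every $A$. Applying \eqref{e:sandwich} with
$i=\lfloor(1\pm\varepsilon')t/E_\Q\tau_1\rfloor$ for small $\varepsilon'$
gives \eqref{e:dev}.

If the mirror image of $p$ is positive, we obtain case 2 in the same way. If
both vanish, then $X$ is a.s.\ unbounded in both directions by \eqref{e:p}.
Moreover, (C) and its mirror image then fail by Lemma~\ref{l:regen}, so $v=0$
as in the previous proof.
\end{proof}

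\subsection{Proof of Lemma~\ref{l:C}}\label{ss:C}

\begin{proof}
Suppose first that $\mu_+<\infty$. Markov's inequality gives \eqref{e:poly}
with $\sigma=1$. Let $u=\mu_+n/2$. If no right crossing of $I_n$ is in progress
at time $u$, then either $R_n\le u$ or $R_n\ge u+R_n(0,u)$. Both $R_n/n$ and
$R_n(0,u)/n$ tend to $\mu_+$ in probability, so $\delta_n\to0$.

Assume from now on (UE) and $p>0$. Define the quenched escape probability
\[
e(x,s):=P^\omega\big(X^{x,s}_t\ge x\text{ for all }t\ge s\big).
\]
It depends only on the columns at sites $\ge x$, its law does not depend on
$(x,s)$, and its mean is $p$.

\medskip\noindent
\emph{Step 1: there are $C>0$ and $a\in(0,1]$ such that}
\begin{equation}\label{e:escape}
\P\big(e(0,0)<u\big)\le Cu^a\qquad\text{for all }u>0 .
\end{equation}
Let $Z_n:=P^\omega(H_n<H_{-1})$, and let $\nu_n$ be the quenched law of $H_n$
given $H_n<H_{-1}$. Both are $\cG_n$-measurable. By (UE), the walk leaves every
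finite interval, and each jump goes to the right with conditional probability
at least $c_0:=\kappa^2/2$. Thus
\[
Z_0=1,\qquad Z_{n+1}\ge c_0Z_n,\qquad Z_n\downarrow e(0,0).
\]
The quenched strong Markov property gives
\[
e(0,0)\ge Z_nJ_n,\qquad\text{where }J_n:=\int e(n,s)\,\nu_n(ds).
\]
Since $0\le J_n\le1$ and $\E[J_n\mid\cG_n]=p$, we have
$\P(J_n\ge p/2\mid\cG_n)\ge p/2$.

Put $\lambda:=c_0p/2$ and $n_k:=\inf\{n\colon Z_n<\lambda^k\}$ for $k\ge0$. The
event $\{n_k=n\}$ belongs to $\cG_n$, and on it $Z_n\ge c_0\lambda^k$. If
moreover $J_n\ge p/2$, then $e(0,0)\ge\lambda^{k+1}$ and so $n_{k+1}=\infty$.
By induction,
\[
\P\big(e(0,0)<\lambda^k\big)=\P(n_k<\infty)\le(1-p/2)^k,
\]
which implies \eqref{e:escape}.

\medskip\noindent
\emph{Step 2: proof of \eqref{e:poly}.}
For $x\ge0$, the reflected walk $Y$ makes at most one jump from $x$ to $x+1$
after which it never returns to $x$. Taking the quenched expectation of the
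number of such jumps,
\[
\int_0^\infty P^\omega(Y_s=x)\,\omega^+_s(x)\,e(x+1,s)\,ds\le1 .
\]
On $\{R_n>t\}$ the walk $Y$ stays in $I_n$ up to time $t$. Summing over
$x\in I_n$, we obtain
\[
P^\omega(R_n>t)\int_0^te_n(s)\,ds\le\frac n\kappa,
\qquad\text{where }e_n(s):=\min_{1\le x\le n}e(x,s).
\]
By \eqref{e:escape}, Fubini's theorem and Markov's inequality, the set
$\{s\in[0,t]\colon e_n(s)<t^{-1/2}\}$ has measure larger than $t/2$ with
probability at most $2Cnt^{-a/2}$. Otherwise the last integral is at least
$\sqrt t/2$. Hence
\[
\P(R_n>t)\le2Cn\,t^{-a/2}+2\kappa^{-1}n\,t^{-1/2},
\]
and \eqref{e:poly} holds with $\sigma=a/2$, the case $t<1$ being trivial.

\medskip\noindent
\emph{Step 3: $\delta_n\to0$.}
For $k\in\Z$ let $A_k$ be the event that $X^{0,k}$ never visits $-1$. Given
$\omega$ and the arrows up to time $k\ge0$, the event $\bigcup_{j\ge0}A_j$ has
probability at least $e(0,k)$. By \eqref{e:escape} and Fatou's lemma,
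$\limsup_k e(0,k)>0$ a.s. L\'evy's zero-one law now gives
$\P(\bigcup_{j\ge0}A_j)=1$. By stationarity,
$\P(\bigcup_{-m\le j\le0}A_j)\to1$ as $m\to\infty$. So a.s.\ $A_j$ occurs for
some $j\le0$. The path $X^{0,j}$ is unbounded by (UE). It thus provides a right
crossing of every $I_n$, and this crossing is in progress at time $0$ for all
large $n$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:regen}}\label{ss:regen}

\begin{proof}
\emph{Step 1: left crossings are rare.}
Let $\ell(n,t):=\P(L_n\le t)$, which is non-increasing in $n$. For integers
$k,\Lambda\ge1$ we claim that
\begin{equation}\label{e:two}
\ell(kn,t)\le\ell(n,t)^k,\qquad
\ell(n,\Lambda t)\le\Lambda\big(\ell(n,t)+\delta_n\big).
\end{equation}
A left crossing of $I_{kn}$ contains left crossings of $k$ disjoint translates
of $I_n$, so the first inequality follows from independence. For the second, a
left crossing within $[0,\Lambda t]$ either lies within one of the $\Lambda$
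windows $[jt,(j+1)t]$ or is in progress at one of their right endpoints. In the
latter case no right crossing is in progress at that time, by
Lemma~\ref{l:cross}(b).

Fix an integer $B\ge1$, and let $\Lambda=2^{4B}$ and
$\varepsilon=1/(4\Lambda^2)$. By \eqref{e:two},
\[
\ell(2n,\Lambda t)\le\Lambda^2\big(\ell(n,t)+\delta_n\big)^2 .
\]
As $\ell(1,1)<1$, we can choose $n_0$ with $\ell(n_0,1)\le\varepsilon$ and
$\delta_n\le\varepsilon$ for all $n\ge n_0$. Induction gives
$\ell(2^jn_0,\Lambda^j)\le\varepsilon$ for all $j$. It follows that
$\ell(m,m^{3B})\le1/2$ for all large $m$. Applying the first inequality of
\eqref{e:two} to $\lfloor\sqrt n\rfloor$ intervals of length
$\lfloor\sqrt n\rfloor$, we conclude that
\begin{equation}\label{e:left}
\P(L_n\le n^B)\le2^{-\lfloor\sqrt n\rfloor}\qquad\text{for all large }n .
\end{equation}

\medskip\noindent
\emph{Step 2: backtracking.}
We show that, for every $A$ and uniformly in $x\ge0$,
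\begin{equation}\label{e:back}
\P\big(X^{x,0}\text{ hits }-1,\text{ and its maximum until then is at least }
n-1\big)=O(n^{-A}).
\end{equation}
On this event the maximum belongs to $[m-1,2m-1)$ for some $m=2^jn$, $j\ge0$.
Until it hits $-1$, the path stays in $I_{2m}$ and performs a left crossing of
$I_m$. If it hits $-1$ by time $m^B$, then $L_m\le m^B$. If not, then
$R_{2m}>m^B$ by Lemma~\ref{l:cross}(a). By \eqref{e:left} and \eqref{e:poly},
for large $n$ the probability in \eqref{e:back} is at most
\[
\sum_{m=2^jn,\ j\ge0}\Big(2^{-\lfloor\sqrt m\rfloor}+2Cm^{1-\sigma B}\Big).
\]
This proves \eqref{e:back}, since $B$ is arbitrary.

Taking $x=n-1$ gives $\P(H_{-n}<\infty)=O(n^{-A})$. So $X$ is a.s.\ bounded
below, and $p>0$ by \eqref{e:p}. By \eqref{e:poly} and
Lemma~\ref{l:cross}(a), $X$ leaves every finite interval. Hence $H_y<\infty$
a.s.\ for all $y\ge0$.

\medskip\noindent
\emph{Step 3: regeneration.}
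We find $K(y)$ by successive trials, beginning at $y_0:=y$. If $D_{y_i}$
occurs, we stop. Otherwise we let $y_{i+1}$ be one more than the highest level
reached between $H_{y_i}$ and the next visit to $y_i-1$. No level in
$[y_i,y_{i+1})$ is then a cut level, and the event $\{y_{i+1}=z\}$ is determined
by the trajectory up to $H_z$. By Lemma~\ref{l:fresh}(a), the trials are i.i.d.\
and independent of $\cG_y$. Each succeeds with probability $p$, and the
increment $y_{i+1}-y_i$ after a failure has all moments, by \eqref{e:back} with
$x=0$. This proves \eqref{e:Kmom}.

Let $0\le z<y$. On $D_y$, the event $D_z$ occurs if and only if $X\ge z$ during
$[H_z,H_y]$. Hence $\{K_i=y\}$ is the intersection of $D_y$ with an event in
$\cG_y$. On $D_y$ the trajectory after $H_y$ uses only sites $\ge y$. By
Lemma~\ref{l:fresh}(a), the process $(X_{\tau_i+t}-K_i)_{t\ge0}$ is therefore
independent of the trajectory up to $\tau_i$ and has the law of $X$ under $\Q$.
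The last assertion follows.
\end{proof}

\subsection{Proof of Lemma~\ref{l:pop}}\label{ss:pop}

\begin{proof}
By Lemma~\ref{l:C} we can fix an integer $B$ with
$\sum_{m\ge1}\P(R_m>Bm^B)\le p/2$. Let $G(y,s)$ be the event that $X^{y,s}$
never visits $y-1$ and, for every $m\ge1$, reaches $y+m$ by time $s+Bm^B$. It
depends only on the sites $\ge y$. By \eqref{e:RH},
\[
q:=\tfrac12\P\big(G(0,0)\big)\ge p/4,
\]
and by Lemma~\ref{l:fresh}(b),
\[
\gamma(u):=\sup_{|s|\ge u}\big|\Cov(\one_{G(0,0)},\one_{G(0,s)})\big|
\longrightarrow0\qquad\text{as }u\to\infty .
\]
Let $F(y,s)$ be the event that, during $(s,s+1]$, the site $y$ carries a right
arrow and no left arrow. By (UE), its quenched probability is at least
$2\rho:=(1-e^{-\kappa})e^{-1/\kappa}$.

Let $S$ be a non-empty finite $\cG_y$-measurable set of times with mutual
distances at least $u\ge1$. Then
\begin{align}
\P\Big(\sum_{s\in S}\one_{G(y,s)}<q|S|\ \Big|\ \cG_y\Big)
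&\le q^{-2}\big(|S|^{-1}+\gamma(u)\big),\label{e:cheb}\\
\P\Big(\sum_{s\in S}\one_{F(y,s)}<\rho|S|\ \Big|\ \cG_y\Big)
&\le e^{-2\rho^2|S|}.\label{e:hoef}
\end{align}
The first bound is Chebyshev's inequality. The second is Hoeffding's, since the
events $F(y,s)$, $s\in S$, are independent given $\cG_y$ and $\omega(y)$.

Set
\[
n:=\lfloor t^{1/(4B)}\rfloor,\qquad N:=\lfloor\sqrt t/2\rfloor,\qquad
k:=\Big\lfloor\frac{\log t}{8\log(1/(q\rho))}\Big\rfloor,
\]
and take $t$ so large that
\begin{equation}\label{e:param}
k\ge1,\qquad N(q\rho)^k\ge t^{1/4},\qquad k(Bn^B+1)\le\sqrt t/2 .
\end{equation}
We follow the $N$ paths $X^{0,j\sqrt t}$, $0\le j<N$, from level $0$ towards
level $n$, in at most $k$ rounds. The first round begins at level $0$ with all
$N$ paths.

Suppose that a round begins at level $b\le n$ with $N'$ paths. For $y\ge b$,
call one of them \emph{on schedule at $y$} if, after its first arrival at $b$,
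it reaches each $z\in(b,y]$ within time $B(z-b)^B$ and before visiting $b-1$.
\begin{itemize}
\item If at least $qN'$ paths are on schedule at $n$, the round \emph{succeeds}
and we stop.
\item Otherwise the round \emph{fails}. Let $y+1\in(b,n]$ be the first level at
which fewer than $qN'$ paths are on schedule. Among the paths on schedule at
$y$, keep those for which $F(y,s)$ occurs, where $s$ is the path's first arrival
time at $y$. Unless $k$ rounds have been used, the next round begins at level
$y+1$ with these paths.
\end{itemize}
For a level $y$ at which the procedure is still running, let $S_y$ be the set of
first arrival times at $y$ of the paths on schedule at $y$ in the current round.
Whether the procedure is running at $y$, the levels $\le y$ at which rounds
began, and the set $S_y$ are all $\cG_y$-measurable.

A retained path spends at most time $Bn^B+1$ in each round. By \eqref{e:param},
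the arrival times of the $j$-th path therefore lie in
$[j\sqrt t,(j+\frac12)\sqrt t]$ for as long as it is retained. So the points of
every $S_y$ are at mutual distances at least $\sqrt t/2$. Also, if a round that
begins with at least one path succeeds, then $R_n\le t$.

Let $\mathcal U$ be the event that, at some level $y<n$ where the procedure is
running, $|S_y|\ge t^{1/4}$ and fewer than $\rho|S_y|$ of the events $F(y,s)$,
$s\in S_y$, occur. By \eqref{e:hoef},
\[
\P(\mathcal U)\le n\exp(-2\rho^2t^{1/4}).
\]
Outside $\mathcal U$, induction and \eqref{e:param} show that the $i$-th round,
if it takes place, begins with at least $N(q\rho)^{i-1}$ paths and has
$|S_y|\ge t^{1/4}$ throughout. Thus
\[
\{R_n>t\}\subset\mathcal U\cup(E_1\cap\dots\cap E_k),
\]
where $E_i$ is the event that the $i$-th round takes place, begins with at least
$t^{1/4}$ paths, and fails.

The event that $E_1,\dots,E_{i-1}$ occur and that the $i$-th round begins at $b$
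with at least $t^{1/4}$ paths belongs to $\cG_b$. A path that arrives at $b$ at a
time $s$ for which $G(b,s)$ occurs is on schedule at every later level. So the
round can fail only if fewer than $q|S_b|$ of the events $G(b,s)$, $s\in S_b$,
occur. Using \eqref{e:cheb} and summing over $b$,
\[
\P(E_1\cap\dots\cap E_i)\le\alpha(t)\,\P(E_1\cap\dots\cap E_{i-1}),
\qquad\alpha(t):=q^{-2}\big(t^{-1/4}+\gamma(\sqrt t/2)\big).
\]
Altogether,
\[
\P(R_n>t)\le n\exp(-2\rho^2t^{1/4})+\alpha(t)^k .
\]
Since $\alpha(t)\to0$ and $k$ is of order $\log t$, the lemma holds with
$c=1/(4B)$.
\end{proof}

\section{Proof of Theorem~\ref{t:clt}}\label{s:clt}

By symmetry we may assume that $v>0$. Let $\mu:=1/v$ and
\[
W_y:=H_y-\mu y,\qquad y\ge0 .
\]
Add a second system of arrows, independent of the first given $\omega$, and mark
with a prime everything built from it. Both systems are now included in $\xi_x$
and $\cG_y$. Lemma~\ref{l:fresh} and \eqref{e:Kmom} remain valid.

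We begin with a martingale approximation. For every $r\ge1$,
\begin{equation}\label{e:overshoot}
\sup_{y\ge0}\E\big[(H_{K(y+1)}-H_y)^r\big]<\infty .
\end{equation}
Indeed, if $y<K_1$, the variable is at most $\tau_1$. Otherwise it is at most the
time from $H_z$ to $H_{K(z+1)}$, where $z$ is the last cut level $\le y$. So the
expectation is bounded by
\[
\E\tau_1^r+\sum_{z=1}^y p\,E_\Q[\tau_1^r;\,K_1>y-z]
\le\E\tau_1^r+E_\Q[\tau_1^rK_1],
\]
which is finite by \eqref{e:moments}. Define
\[
M_y:=\E[W_{K(y)}\mid\cG_y],\qquad\chi_y:=M_y-W_y .
\]
The difference $W_{K(y+1)}-W_{K(y)}$ vanishes outside $D_y$. By
Lemma~\ref{l:fresh}(a), its conditional mean given $\cG_y$ is
$pE_\Q[\tau_1-\mu K_1]=0$. Thus $M$ is a $(\cG_y)$-martingale. It is a function
of $\omega$ and the first system of arrows only, because the two systems are
independent given $\omega$. By \eqref{e:Kmom} and \eqref{e:overshoot}, there is a
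constant $C_0$ such that
\begin{equation}\label{e:chi}
\chi_y\ge-C_0,\qquad
\sup_y\big(\|\chi_y\|_r+\|M_{y+1}-M_y\|_r\big)<\infty\quad\text{for all }r\ge1 .
\end{equation}
With Burkholder's inequality this gives, for $y\ge0$ and $m\ge1$,
\begin{equation}\label{e:Hmom}
\big|\E[H_{y+m}-H_y]-\mu m\big|\le C,\qquad
\|H_{y+m}-H_y-\mu m\|_4\le C\sqrt m .
\end{equation}

The same reasoning applies to the reflected walk $Y$ at levels $y\ge1$. After
hitting such a level, $Y$ follows a path until it visits $y-1$, so Step 3 of
Section~\ref{ss:regen} holds for it without change. Its first cut level $\ge1$,
if at most $n$, is reached by time $R_n$. The hitting time of that level thus has
all moments by Lemma~\ref{l:pop}. Since the hitting times of $Y$ are the $R_m$,
we obtain
\begin{equation}\label{e:Rmom}
|\E R_m-\mu m|\le C,\qquad\|R_m-\mu m\|_4\le C\sqrt m .
\end{equation}

The next lemma replaces the increments of $W$ by functions of disjoint blocks of
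sites. For fixed $m\ge1$ let
\[
\zeta_i:=R_m(im,H_{im})-\E R_m,\qquad i\ge0 .
\]
The variable $\zeta_i$ is $\cG_{(i+1)m}$-measurable. By Lemma~\ref{l:fresh}(a) it
is independent of $\cG_{im}$ and distributed as $R_m-\E R_m$.

\begin{lemma}\label{l:blocks}
There is a constant $C$ such that, for every $m\ge1$,
\[
\limsup_{n\to\infty}\frac1n\,\E\Big[\max_{y\le n}
\Big|W_y-\sum_{i<\lfloor y/m\rfloor}\zeta_i\Big|^2\Big]\le Cm^{-1/3}.
\]
\end{lemma}

\begin{proof}
Let $\Delta_i:=H_{(i+1)m}-H_{im}-R_m(im,H_{im})$. By Lemma~\ref{l:cross}(c),
$\Delta_i\ge0$. By \eqref{e:Hmom} and \eqref{e:Rmom}, $\E\Delta_i\le C$ and
$\E\Delta_i^4\le Cm^2$. H\"older's inequality gives
\[
\E\Delta_i^2\le(\E\Delta_i)^{2/3}(\E\Delta_i^4)^{1/3}\le Cm^{2/3}.
\]
The martingale differences
\[
M_{(i+1)m}-M_{im}-\zeta_i=\Delta_i+(\E R_m-\mu m)+\chi_{(i+1)m}-\chi_{im}
\]
therefore have second moments at most $Cm^{2/3}$. By Doob's inequality,
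\[
\E\Big[\max_{j\le n/m}\Big|M_{jm}-M_0-\sum_{i<j}\zeta_i\Big|^2\Big]
\le Cn\,m^{-1/3}.
\]
Finally, $\max_{y\le n}(|\chi_y|+|M_{y+1}-M_y|)$ has $L^4$-norm $O(n^{1/4})$ by
\eqref{e:chi}. Replacing $M_{m\lfloor y/m\rfloor}-M_0$ by $W_y$ thus does not
affect the upper limit.
\end{proof}

To apply (MX) to the two walks, we need them to reach most levels at very
different times.

\begin{lemma}\label{l:lag}
For every $a>0$,
\[
\lim_{n\to\infty}\frac1n\sum_{y<n}\P\big(|H_y-H_y'|\le a\big)=0 .
\]
\end{lemma}

\begin{proof}
The martingale $U_y:=M_y-M_y'$ satisfies $\E U_n^2\le Cn$ for $n\ge1$. Fix $b>a$
and let $\phi(x):=\sqrt{1+x^2}$. By strict convexity there is $c_b>0$ such that
\[
\phi(x')-\phi(x)-\phi'(x)(x'-x)\ge c_b\one\{|x|\le b,\ |x'-x|\ge1\}.
\]
Put $x=U_y$ and $x'=U_{y+1}$, take expectations and sum over $y$. This gives
\begin{equation}\label{e:tanaka}
\sum_{y<n}\P\big(|U_y|\le b,\ |U_{y+1}-U_y|\ge1\big)
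\le c_b^{-1}\E\phi(U_n)=O(\sqrt n).
\end{equation}

Consider the event
\[
\mathcal E_y:=\{|U_y|\le b,\ \chi_y\le b,\ M'_{y+1}-M'_y\le b\}.
\]
It is determined by $\cG_y$, $\omega$ and the second system of arrows. Let
$h:=2b+\mu+C_0+1$. Given these data, with probability at least $e^{-2h/\kappa}$
the first system has no arrow at $y$ during $(H_y,H_y+h]$. In that case
$H_{y+1}-H_y\ge h$, and on $\mathcal E_y$ we get from \eqref{e:chi} that
\[
U_{y+1}-U_y\ge(h-\mu-C_0-b)-b=1 .
\]
Hence $\sum_{y<n}\P(\mathcal E_y)=O(\sqrt n)$ by \eqref{e:tanaka}. Since
$U_y=H_y-H_y'+\chi_y-\chi_y'$,
\[
\P(|H_y-H_y'|\le a)\le\P(\mathcal E_y)+\P(|\chi_y|+|\chi_y'|>b-a)
+\P(M'_{y+1}-M'_y>b).
\]
By \eqref{e:chi}, the last two terms tend to zero as $b\to\infty$, uniformly in
$y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clt}]
Fix $m$. The pairs $(\zeta_i,\zeta_i')$ are martingale differences for the
filtration $(\cG_{im})_{i\ge0}$. Both coordinates have conditional variance
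$\Var R_m$, and
\[
\E[\zeta_i\zeta_i'\mid\cG_{im}]=g(H_{im}-H'_{im}),\qquad
g(s):=\Cov\big(E^\omega R_m,\,E^{\theta_s\omega}R_m\big).
\]
The function $g$ is bounded, and it vanishes at infinity by
Lemma~\ref{l:fresh}(b). Lemma~\ref{l:lag} therefore gives
$j^{-1}\sum_{i<j}\E|g(H_{im}-H'_{im})|\to0$. The Lindeberg condition holds because
all the $\zeta_i$ and $\zeta_i'$ have the same square-integrable law. By the
martingale invariance principle \cite[Theorem 7.1.4]{EK},
\[
\Big(n^{-1/2}\sum_{i<\lfloor nu/m\rfloor}(\zeta_i,\zeta_i')\Big)_{u\ge0}
\Longrightarrow s_m(\beta,\beta'),\qquad s_m^2:=\frac{\Var R_m}{m},
\]
where $\beta$ and $\beta'$ are independent standard Brownian motions.

By Lemma~\ref{l:blocks}, every limit point of $n^{-1/2}\|W_n\|_2$ is within
$Cm^{-1/6}$ of $s_m$. So $s_m$ converges to some $s_\infty$ as $m\to\infty$, and
the same lemma yields
\begin{equation}\label{e:joint}
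\big(n^{-1/2}(W_{\lfloor nu\rfloor},W'_{\lfloor nu\rfloor})\big)_{u\ge0}
\Longrightarrow s_\infty(\beta,\beta').
\end{equation}
The sequence $(W_{K_i})_{i\ge1}$ has i.i.d.\ centred increments, and
$K_i/i\to E_\Q K_1$. Comparing its central limit theorem with \eqref{e:joint}
gives
\[
s_\infty^2=\frac{E_\Q[(\tau_1-\mu K_1)^2]}{E_\Q K_1}.
\]
This is positive, because $\tau_1$ is the time of an arrow and a.s.\ no arrow
occurs at a time in $\mu\Z$.

To pass from hitting times to positions, let $\bar X_t:=\max_{u\le t}X_u$ and
write
\[
X_t-vt=-vW_{\bar X_t}+(X_t-\bar X_t)-v(t-H_{\bar X_t}).
\]
For $\tau_i\le t<\tau_{i+1}$, the last two terms are bounded in absolute value by
$K_{i+1}-K_i$ and $v(\tau_{i+1}-\tau_i)$. By \eqref{e:moments}, they are a.s.\
$o(\sqrt n)$ uniformly in $t\le nT$, for every $T$. Moreover
$\bar X_{nt}/n\to vt$ locally uniformly, a.s. A random change of time in
\eqref{e:joint} now shows that
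\[
\big(X^{(n)},X'^{(n)}\big)\Longrightarrow\Sigma(\beta,\beta'),\qquad
\Sigma^2:=v^3s_\infty^2=\frac{E_\Q[(K_1-v\tau_1)^2]}{E_\Q\tau_1}.
\]

Let $F$ be bounded and continuous, and put $f:=E[F(\Sigma\beta)]$. The two walks
are independent given $\omega$, so
\[
\E\Big[\big(E^\omega[F(X^{(n)})]-f\big)^2\Big]
=\E\Big[\big(F(X^{(n)})-f\big)\big(F(X'^{(n)})-f\big)\Big]\longrightarrow0 .
\qedhere
\]
\end{proof}

\end{document}
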